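\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\A{{\mathbb A}}
\def\Sp{\mathrm{Sp}}\def\GL{\mathrm{GL}}\def\new{\mathrm{new}}
\def\tr{\operatorname{tr}}\def\vol{\operatorname{vol}}\def\Op{\operatorname{Op}}\def\sgn{\operatorname{sgn}}
\def\cL{\mathcal L}\def\cE{\mathcal E}\def\cB{\mathcal B}\def\cH{\mathcal H}
\def\e{\mathbf e}\def\vhi{\varphi}

\title[Holomorphic forms on Siegel varieties]{An asymptotic formula for the holomorphic Hodge numbers of Siegel varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the leading term, with a power-saving error, of the number of holomorphic differential forms on Siegel varieties of growing level. The result holds in every degree below the top one and in every principal congruence tower at an odd prime. The leading constant is a partial zeta value of positive definite quadratic forms. In the stable range of the theta correspondence we obtain an exact formula at every level.
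\end{abstract}

\maketitle

\section{Introduction}

Let $G=\Sp_{2g}$ with $g\ge2$. Let $X(N)$ be the quotient of the Siegel half space by the principal congruence subgroup of level $N$ in $G(\Z)$. Its volume is of order $N^{g(2g+1)}$. By \cite{We1}, the only degrees strictly between $0$ and $g(g+1)/2$ in which $X(N)$ can carry holomorphic forms are $t(2g-t+1)/2$, with $1\le t\le g-1$. These forms are square integrable. We study
\[
h_t(N)=\dim H_{(2)}^{t(2g-t+1)/2,\,0}(X(N)).
\]

The answer is expressed with positive definite even lattices $Y$ of rank $2t$. Write $Y^*$ for the dual lattice and $O(Y)$ for the automorphism group. For $\gamma\in O(Y)$ put
\[
c(Y,\gamma)=\sum_{Y=Y_0\subsetneq\dots\subsetneq Y_r}(-1)^r,
\]
the sum being over all chains of $\gamma$-stable even lattices, with $r\ge0$. Let $W$ be the irreducible representation of $O(2t)$ attached to the partition with $t$ parts equal to $g+1-t$. Summing over the classes of $Y$ of level dividing $N$, define
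\begin{align*}
C_t(N)&=\dim W\sum_Y\frac{c(Y,1)}{|O(Y)|\,(\det Y)^g},\\
E_t(N)&=\sum_Y\frac1{|O(Y)|}\sum_{\gamma\in O(Y)}c(Y,\gamma)\,\tr(\gamma|W)\,\bigl|(Y/NY^*)^\gamma\bigr|^g .
\end{align*}

\begin{theo}\label{main}
Let $1\le t\le g-1$.
\begin{enumerate}
\item[(a)] There is $\delta=\delta(g)>0$ such that
\[
h_t(N)=C_t(N)\,N^{2gt}+O(N^{2gt-\delta}).
\]
If $3t\le2g$, the implied constant depends only on $g$. Otherwise it depends on $g$ and on the power of $2$ dividing $N$.
\item[(b)] If $N$ is odd or divisible by $8$, then
\[
C_t(N)=\dim W\prod_{p|N}\prod_{j=0}^{2t-1}(1-p^{j-2g})\sum_X\frac1{|O(X)|\,(\det X)^g}.
\]
Here $X$ runs over the classes of positive definite even lattices of rank $2t$ whose determinant divides a power of $N$.
\item[(c)] If $2t\le g$, then $h_t(N)=E_t(N)$ for every $N\ge1$.
\end{enumerate}
\end{theo}

The constant in (b) is positive if $t$ is even and $N>1$, and also if $N$ has a prime factor $\not\equiv1\bmod4$. One sees this by taking sums of quaternary or binary norm forms.

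\begin{coro}\label{tower}
Fix $N_0\ge1$ and an odd prime $p$. For every $t<g$, the ratio $h_t(N_0p^k)/(N_0p^k)^{2gt}$ tends to $C_t(N_0p)$ exponentially fast in $k$. If $2t\le g$, then for large $k$ the number $h_t(N_0p^k)$ is a polynomial in $p^{gk}$ of degree at most $2t$.
\end{coro}

For example, let $p>3$ be congruent to $3$ modulo $4$, and let $h(-p)$ be the class number of $\Q(\sqrt{-p})$. Then (c) reads $h_1(p^k)=\frac12h(-p)(p^{g(2k-1)}+(-1)^g)$ for $k\ge1$.

Sarnak and Xue \cite{SX} predict $h_t(N)\ll\vol(X(N))^{t/g+\epsilon}$. For $t<(g-1)/2$, Cossutta \cite{Co} bounded $h_t(N_0p^k)$ above and below by two different powers of the volume. Cossutta and Marshall \cite{CM} proved $h_t(N_0p^k)\ll p^{2gtk}$ for $2t<g$, and showed that this order is attained for suitable $N_0$. Li \cite{Li1} gave exact formulas in weight one, which is the case $t=1$. Freitag's theory of singular forms \cite{Fr} reduces the dimension to a finite computation when $4t\le g$. For unitary groups at split levels, Marshall and Shin \cite{MS} obtained upper bounds from the endoscopic classification, and Dalal and Gerbelli-Gauthier \cite{DG} obtained leading terms for a class of cohomological representations.

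Theorem \ref{main} gives the leading term for Siegel varieties and removes the restriction on $t$. The paper \cite{Co} also considers orthogonal and unitary groups, which we do not treat. When $3t>2g$ we do not obtain uniformity in the power of $2$ dividing $N$, except for the theta part.

The proof runs as follows. In the stable range $2t\le g$, the Weil representation splits as a direct sum over lattices (Section \ref{Sdec}). This gives the number of fixed vectors in a local theta lift. For the lift of a tempered representation we show that this number is a convergent sum of exponentials in $g$, so the same formula holds for all $g>t$ (Section \ref{Stemp}). Section \ref{Stheta} deduces the asymptotics of the theta part. Section \ref{Ssurj} shows that a form is a theta series unless its Arthur parameter is of an exceptional shape, and Section \ref{Sexc} shows that these shapes are negligible.

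Part (b), and part (c) for $2t<g$, are independent of Arthur's classification \cite{Ar}. The rest uses it. The inputs left open in \cite{Ar} are supplied by the preprints \cite{AG,HD}.

\section{Siegel varieties}

We put $m=2t$ and $u=g-t$. We write $K$ for $G(\widehat\Z)$ or $G(\Z_p)$, and $K(N)$ for its principal congruence subgroup.

\subsection{Holomorphic forms}\label{hol}
For $n\ge t$, let $M_n$ be the space of holomorphic Siegel modular forms of degree $n$, of all levels, and of weight $(g+1,\dots,g+1,t,\dots,t)$, where $g+1$ occurs $t$ times. It is an $\Sp_{2n}(\A_f)$-module, and $h_t(N)=\dim M_g^{K(N)}$ by \cite{We1}.

Let $n>t$. The constant term along the parabolic with Levi $\GL_r\times\Sp_{2n-2r}$ is given by the power $\Phi^r$ of the Siegel operator. It vanishes for $r>n-t$. For $r\le n-t$, the group $\GL_r(\A)$ acts on it through characters $\eta(\det)|\det|^t$ with $\eta$ of finite order \cite{We1}. By Langlands' criterion, $M_n$ consists of square integrable forms. In particular it is semisimple.

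At infinity these forms generate a lowest weight module $J_n$, the theta lift of $W$ \cite{KV}. The module $J_t$ is a discrete series. Restricting Schwartz functions from $(\R^m)^n$ to $(\R^m)^{n-1}$ embeds $J_n$ in $\sgn^t|\cdot|^{t-n}\rtimes J_{n-1}$. Hence $J_n$ is the Langlands quotient of
\begin{equation}\label{LQ}
\sgn^t|\cdot|^{n-t}\times\dots\times\sgn^t|\cdot|^1\rtimes J_t .
\end{equation}

\subsection{Arthur parameters}\label{param}
An irreducible $\pi\subset M_g$ has a parameter $\psi=\boxplus_{i\ge0}\tau_i[d_i]$, where the $\tau_i$ are self-dual cuspidal representations of general linear groups \cite{Ar}. The infinitesimal character has the simple eigenvalues $g,\dots,-g$. So exactly one $\tau_i$, say $\tau_0$, has odd degree $2a_0+1$. The others have even degrees $2a_i$. Up to twist the $\tau_i$ are regular algebraic, so they are tempered at all places \cite{Ca}.

By \cite{AMR}, the packet of $\psi_\infty$ consists of modules $A_{\mathfrak q}$ whose Levi subgroup is a product of unitary groups and $\Sp_{d_0-1}(\R)$. The module $J_g$ is an $A_{\mathfrak q}$ with Levi $U(t)\times\Sp_{2u}(\R)$, and it determines the noncompact roots of its Levi. Counting the long ones gives
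\begin{equation}\label{shape}
d_0=2u+1,\qquad t=\sum_{i\ge0}a_id_i .
\end{equation}
We call $\psi$ \emph{ordinary} if $a_0=0$ and $d_i\le d_0$ for all $i$, and \emph{exceptional} otherwise. An exceptional parameter has $t\ge d_0$, that is, $3t>2g$.

\subsection{Lattices}\label{lat}
Let $(V,q)$ be a quadratic space of dimension $m$ over $\Q$ or $\Q_p$, with $(x,y)=q(x+y)-q(x)-q(y)$. A lattice $Y$ is even if $q$ is integral on it. Its level divides $N$ if $Nq$ is integral on $Y^*$. Put $D_Y=Y^*/Y$ and $\det Y=|D_Y|$. The even overlattices of $Y$ correspond to the isotropic subgroups of $D_Y$, those on which $q$ is zero modulo integers.

Let $\cL_N$ be the set of even lattices in $V$ of level dividing $N$. For $\Lambda\in\cL_N$, the lattice $Y=(\Lambda^*,Nq)$ is again even of level dividing $N$, and
\[
D_\Lambda=Y/NY^*,\qquad |D_\Lambda|=N^m/\det Y .
\]
This is an involution on isometry classes, as $V$ varies. Chains $\Lambda_0\supsetneq\dots\supsetneq\Lambda_r$ in $\cL_N$ starting at $\Lambda$ correspond to chains of even overlattices of $Y$.

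By P.~Hall's formula, $c(Y,\gamma)=\sum_{Y'}\mu(Y,Y')$, where $\mu$ is the M\"obius function of the poset of $\gamma$-stable even lattices. So $c(Y,\gamma)$ is the product of its local analogues. Write $c(Y)=c(Y,1)$. For every even lattice $X$,
\begin{equation}\label{mob}
\sum_{Y\supset X,\ Y\text{ even}}c(Y)=1 .
\end{equation}

\begin{lemm}\label{van}
If $c(Y,\gamma)\ne0$, the level of $Y$ is divisible neither by $16$ nor by the square of an odd prime.
\end{lemm}
\begin{proof}
We work over $\Z_p$. If the conclusion fails, $D=D_Y$ has exponent $p^a$ with $a\ge2$, and $a\ge3$ when $p=2$. Then $R=p^{a-1}D$ is nonzero, isotropic, and orthogonal to the $p$-torsion $D[p]$. The inclusions $I\supset I[p]\subset I[p]+R\supset R$ contract the poset of nonzero $\gamma$-stable isotropic subgroups $I$. Its Euler characteristic, which is $1-c(Y,\gamma)$, is therefore $1$.
\end{proof}

\begin{lemm}\label{conv}
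Let $s=g-\frac14$. The sum of $(\det Y_0)^{-s}/|O(Y_\bullet)|$ over all classes of chains $Y_0\subsetneq\dots\subsetneq Y_r$ of positive definite even lattices of rank $m$ is finite.
\end{lemm}
\begin{proof}
The sum of $[Y:X]^{-2s}$ over the sublattices $X$ of $Y$ is $Z=\prod_{j=0}^{m-1}\zeta(2s-j)$. So our sum is
\[
\sum_{r\ge0}(Z-1)^r\cdot\sum_Y(\det Y)^{-s}/|O(Y)| .
\]
Since $2s-m+1\ge\frac52$, we have $\log Z\le\sum_{i\ge0}(\zeta(\frac52+i)-1)\le2(\zeta(\frac52)-1)<\log2$. So the first factor is finite. By reduction theory there are $O(x^{(m+1)/2})$ classes of determinant at most $x$. As $s>(m+1)/2$, the second factor is finite too.
\end{proof}

\section{Use of the theta correspondence}\label{Stheta}

\subsection{Recollections}
Let $V$ be a quadratic space of even dimension $m$ over $\Q_p$, with discriminant character $\chi_V$. Let $\e$ be the standard character of $\Q_p/\Z_p$. The group $H=O(V)$ acts linearly on the Schwartz space $S=S(V^g)$. The Siegel parabolic of $G(\Q_p)$ acts by
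\[
\mathbf m(a)\vhi(x)=\chi_V(\det a)|\det a|^{m/2}\vhi(xa),\qquad
\mathbf n(b)\vhi(x)=\e\Bigl(\tfrac12\sum_{i,j} b_{ij}(x_i,x_j)\Bigr)\vhi(x).
\]
The Weyl element acts by the Fourier transform, up to a root of unity.

For an irreducible representation $\sigma$ of $H$, the module $\Theta(\sigma)=(S\otimes\sigma)_H$ has finite length. If it is nonzero, it has a unique irreducible quotient $\theta(\sigma)$, which determines $\sigma$ \cite{GT}. Otherwise we put $\theta(\sigma)=0$. If $m\le2g$, two non-isometric spaces with the same dimension and discriminant have no lift in common \cite{SZ}.

For an even lattice $\Lambda$, let $S_\Lambda=\C[D_\Lambda^g]$ be the space of functions supported on $(\Lambda^*)^g$ and invariant under $\Lambda^g$. It is classical that $S_\Lambda$ is $K$-stable, and that $K(N)$ acts trivially on it when $\Lambda\in\cL_N$. Let $S_\Lambda^\new$ be the orthogonal complement in $S_\Lambda$ of the $S_{\Lambda'}$ with $\Lambda'\supsetneq\Lambda$ even. Define
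\[
\cE_N=\sum_{r\ge0}(-1)^r\bigoplus_{\Lambda_0\supsetneq\dots\supsetneq\Lambda_r\text{ in }\cL_N}S_{\Lambda_0},
\qquad \varepsilon_N(\sigma)=\dim(\cE_N\otimes\sigma)_H .
\]
Here $\cE_N$ is a formal difference of finitely generated $H$-modules. It is the sum, over the orbits of $\Lambda\in\cL_N$, of the modules compactly induced from $c(Y,\cdot)\otimes S_\Lambda$.

Now let $V$ be positive definite over $\Q$. The same definitions apply to $S=S(V_{\A_f}^g)$. The global $S_\Lambda^\new$ and $\cE_N$ are the tensor products of the local ones. Since $\tr(\gamma|S_\Lambda)=|D_\Lambda^\gamma|^g$, we have
\begin{equation}\label{EE}
E_t(N)=\sum_V\dim(\cE_N\otimes W)_{O(V)(\Q)} .
\end{equation}
Realize $W$ as a space of vector-valued, $\GL_g(\R)$-equivariant, pluriharmonic polynomials $P$ on $V_\R^g$ \cite{KV}. The theta series
\[
\sum_{x\in V^g}\vhi(x)P(x)\exp\Bigl(\pi i\sum_{j,k} Z_{jk}(x_j,x_k)\Bigr)
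\]
define a $G(\A_f)$-map
\begin{equation}\label{theta}
\bigoplus_V(S\otimes W)_{O(V)(\Q)}\longrightarrow M_g .
\end{equation}
Its image is the theta part $M_g^\theta$. We define $M_n^\theta$ in the same way, and $\Phi M_n^\theta\subset M_{n-1}^\theta$. Singular modular forms are sums of theta series \cite{Ho2} (see also \cite{Li2}), so
\begin{equation}\label{sing}
M_n=M_n^\theta\qquad\text{for }n>2t .
\end{equation}

\subsection{Local statements}
In the next two theorems $V$ has dimension $m=2t$ over $\Q_p$, and $p=2$ is allowed. They are proved in Sections \ref{Sdec} and \ref{Stemp}.

\begin{theo}\label{dec}
Suppose $g\ge m$.
\begin{enumerate}
\item[(a)] If $x\in D_\Lambda^g$ generates $D_\Lambda$, the Dirac function $\delta_x$ generates the $K$-module $S_\Lambda^\new$.
\item[(b)] $S=\bigoplus_\Lambda S_\Lambda^\new$, and $S^{K(N)}=\bigoplus_{\Lambda\in\cL_N}S_\Lambda^\new$.
\item[(c)] $\cE_N=S^{K(N)}$ as virtual $H$-modules.
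\end{enumerate}
\end{theo}

\begin{theo}\label{temp}
Suppose only $g>t$.
\begin{enumerate}
\item[(a)] If $p$ is odd, or $N$ is odd, or $8|N$, then $S^{K(N)}=\sum_{\Lambda\in\cL_N}S_\Lambda$.
\item[(b)] If $\sigma$ is irreducible and tempered, then $\dim\theta(\sigma)^{K(N)}=\varepsilon_N(\sigma)$ for every $N$.
\end{enumerate}
\end{theo}

For odd $p$, Theorem \ref{temp}(a) is a form of the result of Waldspurger \cite{MVW} on which \cite{Co} and \cite{CM} rest.

\subsection{The stable range}
\begin{prop}\label{stable}
If $2t\le g$, then $\dim(M_g^\theta)^{K(N)}=E_t(N)$.
\end{prop}
\begin{proof}
By Theorem \ref{dec}(c) and \eqref{EE}, it suffices to show that \eqref{theta} is injective. We use an extremal Fourier coefficient, as in \cite{Fr}. By Theorem \ref{dec}(b), the source of \eqref{theta} is $\bigoplus(S_\Lambda^\new\otimes W)^{O(\Lambda)}$, summed over all classes of positive definite even lattices of rank $m$.

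Let $R\neq0$ be a finite-dimensional $K$-submodule. Among the classes on which $R$ has nonzero projection, choose $\Lambda$ of largest determinant. Choose $x\in V^g$ generating $\Lambda^*$. By Theorem \ref{dec}(a) there is $f\in R$ such that the polynomial $P=f_\Lambda(x)\in W$ is nonzero. Then $P(x)\ne0$, because $x\GL_g(\R)$ is dense in $V_\R^g$.

Suppose $f_{\Lambda'}(y)\ne0$, where $y$ has the same Gram matrix as $x$. Then $\Lambda^*$ embeds isometrically in $\Lambda'^*$. By maximality, $\Lambda'=\Lambda$ and $y\in O(\Lambda)x$. So the corresponding Fourier coefficient of the theta series of $f$ is $|O(\Lambda)|P(x)\ne0$.
\end{proof}

\subsection{The main term}\label{mt}
Let $\Lambda\in\cL_N$ correspond to $Y$, and let $\ell\nmid N$ be prime. Let $\gamma\ne1$ in $O(V)(\Q)$ stabilize $Y$ at all primes other than $\ell$, with $\ell^a\gamma Y\subset Y$. As $V$ is definite, the integral matrix $\ell^a(1-\gamma)$ has trace in $(0,2m\ell^a]$. So its first elementary divisor is at most $2m\ell^a$. Since $D_\Lambda$ is a quotient of $Y/NY$, we get $|D_\Lambda^\gamma|=|D_\Lambda/(1-\gamma)D_\Lambda|\le2m\ell^aN^{m-1}$. Combining this with $|D_\Lambda|=N^m/\det Y$ gives
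\begin{equation}\label{fix}
|D_\Lambda^\gamma|^g\ll\ell^{a/4}N^{2gt-1/4}(\det Y)^{-(g-1/4)} .
\end{equation}
Take $a=0$ and apply Lemma \ref{conv}. We obtain
\begin{equation}\label{EC}
E_t(N)=C_t(N)N^{2gt}+O(N^{2gt-1/4}).
\end{equation}

Suppose $N$ is odd or $8|N$. By Lemma \ref{van}, the sum defining $C_t(N)$ may be extended to all $Y$ whose determinant divides a power of $N$. Insert \eqref{mob} in the sum over $X$ in Theorem \ref{main}(b), and exchange the sums, as Lemma \ref{conv} permits. The sum of $[Y:X]^{-2g}$ over the $X\subset Y$ of index dividing a power of $N$ is $\prod_{p|N}\prod_{j=0}^{m-1}(1-p^{j-2g})^{-1}$. This proves Theorem \ref{main}(b).

\subsection{The theta part in general}
\begin{theo}\label{thpart}
For all $t<g$ and all $N$,
\[
\dim(M_g^\theta)^{K(N)}=E_t(N)+O(N^{2gt-\delta}),
\]
where $\delta>0$ and the implied constant depend only on $g$.
\end{theo}
\begin{proof}
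By Proposition \ref{stable} we may assume $g<2t$. For each $V$, decompose the representation of $O(V)(\A_f)$ induced from the representation $W$ of $O(V)(\Q)$ into irreducible summands $\sigma$. These are the finite parts of the automorphic representations of type $W$ at infinity. By Frobenius reciprocity the source of \eqref{theta} is $\bigoplus_{V,\sigma}\bigotimes_p\Theta(\sigma_p)$, and
\begin{equation}\label{Espec}
E_t(N)=\sum_{V,\sigma}\prod_p\varepsilon_N(\sigma_p).
\end{equation}
As $M_g$ is semisimple, the image of $\bigotimes_p\Theta(\sigma_p)$ is either $0$ or $\bigotimes_p\theta(\sigma_p)$. Call $\sigma$ tempered if every $\sigma_p$ is tempered.

\emph{Tempered $\sigma$.} Suppose all local lifts of $\sigma$ are nonzero. If a global lift to a smaller symplectic group is nonzero, so is the lift to $G$, by Rallis' tower property. If not, \cite[Theorem 1.4]{GQT} says that the lift to $G$ is nonzero provided $L(g-t+1,\sigma)\ne0$. This holds because the Euler product converges absolutely at $g-t+1\ge2$. The argument applies to every irreducible subspace isomorphic to $\sigma$, so multiplicities are preserved.

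Non-isomorphic tempered pairs $(V,\sigma)$ have non-isomorphic lifts. Indeed, the Satake eigenvalues of the lift of modulus greater than $1$ are $\chi_V(p)p^j$ for $1\le j\le u$, so the lift determines $\chi_V$. It then determines each $V_p$ and each $\sigma_p$, by the results recalled above. By Theorem \ref{temp}(b), the $K(N)$-fixed vectors in the lifts of the tempered $\sigma$ therefore form a space whose dimension is exactly the tempered part of \eqref{Espec}.

\emph{Non-tempered $\sigma$.} Put
\[
\cB(N)=\bigoplus_V\Bigl(\bigoplus_{\text{chains in }\cL_N}S_{\Lambda_0}\otimes W\Bigr)_{O(V)(\Q)}=\bigoplus_{V,\sigma}\cB_\sigma(N).
\]
The term of $\sigma$ in \eqref{Espec} is at most $\dim\cB_\sigma(8N)$ in absolute value. By Theorem \ref{temp}(a), the same bound holds for the dimension of the $K(N)$-fixed vectors in its lift. It remains to show, for every $N$, that
\begin{equation}\label{nt}
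\sum_{\sigma\text{ not tempered}}\dim\cB_\sigma(N)\ll N^{2gt-\delta}.
\end{equation}

Let $\ell$ be the least prime that does not divide $N$ and exceeds a large constant $\ell_0(g)$. Then $\ell\ll\log 2N$. The spherical Hecke algebra of $O(V_\ell)$ acts on $\cB_\sigma(N)$ through the Satake parameter $z_\sigma\in O(m,\C)$.

By \cite[\S2]{CZ}, $\sigma$ has an Arthur parameter, and if this parameter is generic then every $\sigma_p$ lies in the corresponding $L$-packet. The infinitesimal character $(\pm g,\dots,\pm(u+1))$ of $W$ is regular, so in that case $\sigma$ is tempered by \cite{Ca}. A non-tempered $\sigma$ thus has a block $\tau[d]$ with $d\ge2$, and $z_\sigma$ has an eigenvalue of modulus at least $\sqrt\ell$. The parameter does give $z_\sigma$ at every odd unramified prime, as one sees by applying \cite{Ar} to the stable range lift of $\sigma$.

Let $F$ be the Hecke operator with Satake transform $m^{-3}\sum_{i=1}^m(\tr z^i)^2$. It is nonnegative on unitary representations and at most $1$ on tempered ones. By Newton's identities, the eigenvalues of $z$ are $O(\max_{i\le m}|\tr z^i|^{1/i})$. So $F(z_\sigma)\ge\sqrt\ell$ for non-tempered $\sigma$, if $\ell_0$ is large.

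For $j\ge0$ we have
\[
\tr(F^j|\cB(N))=\sum_{\Lambda_\bullet}\frac1{|O(\Lambda_\bullet)|}\sum_\gamma F^j(\gamma)\tr(\gamma|W)\,|D_{\Lambda_0}^\gamma|^g .
\]
Here $\Lambda_\bullet$ runs over the classes of chains, and $\gamma\in O(V)(\Q)$ stabilizes $\Lambda_\bullet$ away from $\ell$. The Plancherel formula gives $|F^j(\gamma)|\le1$. On the support of $F^j$ we have $\ell^{2mj}\gamma\Lambda_0\subset\Lambda_0$, which leaves $\ell^{O(j)}|O(\Lambda_\bullet)|$ elements $\gamma$. By \eqref{fix} and Lemma \ref{conv}, the left side of \eqref{nt} is
\[
\ll\ell^{-j/2}N^{2gt}\bigl(1+\ell^{Aj}N^{-1/4}\bigr)
\]
for some $A=A(g)$. The choice $j=\lfloor\log N/(4A\log\ell)\rfloor$ gives \eqref{nt}.
\end{proof}

\subsection{Conclusion}
The following two statements are proved in Sections \ref{Ssurj} and \ref{Sexc}.

\begin{prop}\label{surj}
The part of $M_g$ with ordinary parameters lies in $M_g^\theta$.
\end{prop}

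\begin{prop}\label{exc}
The exceptional parameters contribute $O(N^{2gt-1})$ to $h_t(N)$. The implied constant depends on $g$ and on the power of $2$ dividing $N$.
\end{prop}

Together with Theorem \ref{thpart} and \eqref{EC}, they give Theorem \ref{main}(a). Part (c) follows from Proposition \ref{stable}, using \eqref{sing} if $2t<g$ and Proposition \ref{surj} if $2t=g$.

For Corollary \ref{tower}, let $N=N_0p^k$ with $k\ge1$. By Lemma \ref{van}, the finite set of $Y$ contributing to $C_t(N)$ and $E_t(N)$ does not depend on $k$. Moreover $|(Y/NY^*)^\gamma|=|Y/(NY^*+(1-\gamma)Y)|$. For large $k$ this is a constant times $p^{k\dim\ker(1-\gamma)}$. The corollary follows.

\section{Proof of the local decomposition}\label{Sdec}

We prove Theorem \ref{dec}. For an analogous decomposition over finite fields see \cite{MG}. For odd $p$ the next lemma goes back to Howe \cite{Ho1}. It is also close to the Gleason theorems of \cite{NRS}.

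\begin{lemm}\label{inv}
Let $U$ be a quadratic space over $\Q_p$ of even dimension at most $2g$, and let $\Lambda\subset U$ be even. Then $S_\Lambda^K$ is spanned by the functions $1_{L^g}$, where $L\supset\Lambda$ is even and self-dual.
\end{lemm}
\begin{proof}
The space $S_\Lambda$ is the sum of the $S_{\Lambda'}^\new$ with $\Lambda'\supset\Lambda$. So it suffices to show that a $K$-invariant $\vhi\in S_\Lambda^\new$ is zero when $D=D_\Lambda\ne0$.

Suppose first that $\chi_U$ is ramified. Then $U$ has Witt index less than $g$. A tuple $x$ with zero Gram matrix is thus fixed by elements of $\GL_g(\Z_p)$ of arbitrary determinant, so $\vhi(x)=0$. Hence, for large $j$, the average of $\mathbf n(p^{-2j}b)\vhi$ over integral $b$ is zero. This says that the Iwahori double coset of $\mathbf m(p^j)$ kills $\vhi$. Double cosets are invertible in the Iwahori--Hecke algebra, so $\vhi=0$.

Now suppose that $\chi_U$ is unramified and $\vhi\ne0$. Then $\vhi(x)$ depends only on the subgroup $\langle x\rangle\subset D$ generated by $x$, and it vanishes unless this subgroup is isotropic. As $\vhi$ is new, its sum over $I^g$ is zero for each isotropic $I\ne0$. M\"obius inversion on subgroups gives, for isotropic $I$,
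\[
\sum_{\langle x\rangle=I}\vhi(x)=\mu(0,I)\vhi(0),
\]
and $\mu(0,I)=0$ unless $pI=0$. So $\vhi(0)\ne0$, and $\vhi$ is supported on $D_0^g$, where $D_0$ is generated by the isotropic elements of order $p$.

Since $\vhi$ is proportional to its Fourier transform, it is constant on $(D_0^\perp)^g$. Thus $D_0^\perp$ is isotropic, and the sum of $\vhi$ over $(D_0^\perp)^g$ is nonzero. This forces $D_0^\perp=0$. So $D=D_0$ is a nondegenerate quadratic space over $\mathbb F_p$, of some dimension $0<n\le2g$ and Witt index $r$.

Evaluating the Fourier transform at $0$ gives $|\sum_I\mu(0,I)|=p^{ng/2}$, the sum being over isotropic subspaces. By the Solomon--Tits theorem, the left side is the degree $p^{r(n-r-1)}$ of the Steinberg representation. But $r(n-r-1)<n^2/4\le ng/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
(a) Put $D=D_\Lambda$. For $\Lambda'\supsetneq\Lambda$, the functions in $S_{\Lambda'}$ vanish on generating tuples of $D$. So $\delta_x$ is new.

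Apply Lemma \ref{inv} to $(V,q)\oplus(V,-q)$. It shows that $\operatorname{End}_K(S_\Lambda)$ is spanned by the operators with kernels $1_{L^g}$, where $L=L^\perp\subset D\oplus D$ is isotropic. If $L$ meets one of the two summands in a nonzero subgroup $\Lambda'/\Lambda$, then the kernel lies in $S_{\Lambda'}$ as a function of that variable. Its compression to $S_\Lambda^\new$ is then zero. Otherwise $L$ is the graph of an isometry of $D$.

So every $K$-endomorphism of $S_\Lambda^\new$ has the form $\sum c_\alpha\alpha$, with $\alpha\in O(D)$. The tuples $\alpha x$ are distinct, so such an endomorphism is zero if it kills $\delta_x$. Apply this to the projection on the orthogonal complement of the submodule generated by $\delta_x$.

(b) The map $\bigoplus S_\Lambda^\new\to S$ is onto. Suppose its kernel contains a finite-dimensional $K$-submodule $R\ne0$. Choose $\Lambda$ minimal among the lattices on which $R$ has nonzero projection, and $x\in V^g$ generating $\Lambda^*$. By (a), some $f\in R$ has $f_\Lambda(x)\ne0$. By minimality, all other components of $f$ vanish at $x$. This is a contradiction.

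If $\Lambda\notin\cL_N$ and $x$ generates $D_\Lambda$, some $\mathbf n(Nb)$ with $b$ integral multiplies $\delta_x$ by a scalar other than $1$. The projector on the $K(N)$-invariants thus kills $\delta_x$. It commutes with $K$, so by (a) it kills $S_\Lambda^\new$.

(c) Expand each $S_{\Lambda_0}$ as $\bigoplus_{\Lambda\supset\Lambda_0}S_\Lambda^\new$. For fixed $\Lambda$, a chain with $\Lambda_0\subsetneq\Lambda$ cancels the chain obtained by putting $\Lambda$ in front of it. This pairing is $H$-equivariant, and it leaves only the chain $(\Lambda)$.
\end{proof}

\section{Lifts of tempered representations}\label{Stemp}

We prove Theorem \ref{temp}. In this section $V$ is fixed and $g$ is any integer greater than $t$.

\subsection{The local Rallis inner product}
Let $h\in H$ have Cartan coordinates $|a_1|\ge|a_2|\ge\dots\ge1$. The coefficient $F_{\vhi,\vhi'}(h)=\langle h\vhi,\vhi'\rangle$ of $S$ is $O(\prod|a_i|^{-g})$, while Harish-Chandra's function satisfies $\Xi(h)\gg\prod|a_i|^{i-t}$. So $F_{\vhi,\vhi'}$ lies in the Harish-Chandra Schwartz algebra, which acts on any tempered $\sigma$. Define
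\[
B(\vhi\otimes v,\vhi'\otimes v')=\langle\sigma(F_{\vhi,\vhi'})v,v'\rangle .
\]
A positive definite matrix of Schwartz functions acts positively on $L^2(H)$, hence on $\sigma$. So $B$ is a positive semidefinite invariant form on $\Theta(\sigma)$. Let $\cH$ be the quotient by its radical. It is unitary of finite length, so it is $0$ or $\theta(\sigma)$.

For $g\ge m$ we have $\cH=\Theta(\sigma)$. Indeed, $\Theta(\sigma)=\bigoplus(S_\Lambda^\new\otimes\sigma)^{O(\Lambda)}$, summed over orbits. If the radical were nonzero, the proof of Proposition \ref{stable} would give an element $f$ of it, a lattice $\Lambda$, and $x$ generating $\Lambda^*$, such that
\[
\int_H\sigma(h)f(h^{-1}y)\,dh=\vol(O(\Lambda))f_\Lambda(x)\ne0\qquad\text{for all }y\in x+p\Lambda^g .
\]
Then $B(f,1_{x+p\Lambda^g}\otimes f_\Lambda(x))\ne0$, which is absurd.

For $t<g<m$, the form $B$ is the doubling zeta integral in its domain of convergence. It is nonzero if and only if $\Theta(\sigma)\ne0$ \cite[\S11]{GQT}. So $\cH=\theta(\sigma)$ for all $g>t$. By Theorem \ref{dec}(c), Theorem \ref{temp}(b) holds for $g\ge m$.

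\subsection{The case $p\nmid N$}
Here $\cL_N$ is the set of even self-dual lattices $L$, which is empty or a single orbit. Lemma \ref{inv} gives (a), and hence $\dim\theta(\sigma)^K\le\varepsilon_N(\sigma)\le1$. Suppose $v\ne0$ is fixed by $O(L)$. The unramified doubling computation (\cite{GPR}, and \cite{Sh} for all $p$) shows that $B(1_{L^g}\otimes v,1_{L^g}\otimes v)$ is a nonzero multiple of $L(g-t+1,\sigma)$. So it is nonzero, and (b) follows.

\subsection{The projector on fixed vectors}
From now on $p|N$. For a bounded measurable function $s$ on $V^g\times V^g$, put
\[
\langle\Op(s)\vhi,\vhi'\rangle=\iint s(x,\xi)\,\e\Bigl(\sum_i(x_i,\xi_i)\Bigr)\widehat\vhi(\xi)\overline{\vhi'(x)}\,d\xi\,dx ,
\]
with the Fourier transform normalized so that $\Op(1)=1$. Each element of $K(N)$ is uniquely $\mathbf n(Nb)\mathbf m(1+Na)\overline{\mathbf n}(Nb')$, with $a,b,b'$ integral and $b,b'$ symmetric. Here $\overline{\mathbf n}$ parametrizes the opposite unipotent radical, which acts on $\widehat\vhi$ as $\mathbf n$ acts on $\vhi$. This element acts by $\Op(s)$, where $s(x,\xi)$ is
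\[
\chi_V(\det(1+Na))\,\e\Bigl(N\sum_{i,j}\bigl[\tfrac12b_{ij}(x_i,x_j)+a_{ij}(x_i,\xi_j)+\tfrac12b'_{ij}(\xi_i,\xi_j)\bigr]\Bigr).
\]
The projector $P$ on $S^{K(N)}$ is obtained by averaging over $a,b,b'$.

Suppose $\chi_V$ is nontrivial on $1+N\Z_p$, so that $p=2$. We claim that $S^{K(N)}=0$. After enlarging $N$, we may assume that $\chi_V$ is trivial on $1+2N\Z_2$. Then $\chi_V(\det(1+Na))=(-1)^{\tr a}$. On the support of the average, $2N$ times the Gram matrix of the $2g$ vectors $x_i,\xi_j$ is congruent to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ modulo $2$. This is impossible, since $m<2g$. So $S^{K(N)}=0$, the set $\cL_N$ is empty, and there is nothing to prove.

Suppose now that $\chi_V$ is trivial on $1+N\Z_p$. The average is the indicator function of the set of $(x,\xi)$ that generate a module on which $Nq$ is integral. By \eqref{mob}, it equals $\sum_Yc(Y)1_{Y^{2g}}$ almost everywhere, where $Y$ runs over the even lattices of $(V,Nq)$.

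By Lemma \ref{van}, only finitely many $H$-orbits of $Y$ occur. The sum of the absolute values is locally integrable. Indeed, for any lattice $X$, the function $h\mapsto\vol(hY\cap X)^{2g}$ is the square of a coefficient of $S$, and so is integrable on $H$. Therefore, weakly,
\begin{equation}\label{proj}
P=\sum_Yc(Y)A_Y,\qquad A_Y=\Op(1_{Y^{2g}}).
\end{equation}
If $\Lambda$ is the dual of $Y$ for $q$, then $A_Y$ has kernel $\vol(Y)^g1_{Y^g}(x)1_{\Lambda^g}(x-y)$. So $A_Y$ has finite rank, and it is the $g$-th tensor power of an operator $A_Y^{(1)}$ on $S(V)$. If $\Lambda$ is even, $A_Y$ is the orthogonal projector $P_\Lambda$ on $S_\Lambda$.

We can now prove (a). If $p$ is odd or $8|N$, Lemma \ref{van} shows that each $A_Y$ with $c(Y)\ne0$ is a $P_\Lambda$ with $\Lambda\in\cL_N$. Let $\vhi\in S^{K(N)}$, and choose $\Lambda'$ with $\vhi\in S_{\Lambda'}$. By \eqref{proj}, $\vhi=P_{\Lambda'}P\vhi$ lies in the finite-dimensional space $\sum_{\Lambda\in\cL_N} P_{\Lambda'}S_\Lambda$. The formula for the kernel gives $P_{\Lambda'}S_\Lambda\subset S_{\Lambda''}$, where $\Lambda''=\Lambda'+(\Lambda\cap\Lambda'^*)$. This lattice is even, and its dual is $\Lambda'+(\Lambda^*\cap\Lambda'^*)$. So $\Lambda''\in\cL_N$, which proves (a).

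\subsection{Interpolation in the genus}
Fix $Y$ and write $A_Y=\sum_i\langle\cdot,f_i\rangle e_i$ with $e_i,f_i\in S$. Summing over the orbit of $Y$, we find
\[
\sum_{Y'\in HY}\langle A_{Y'}h\vhi,\vhi'\rangle=\frac1{\vol(O(Y))}\sum_i(F_{e_i,\vhi'}*F_{\vhi,f_i})(h).
\]
Let $J\subset H$ be a compact open subgroup fixing the $e_i$ and $f_i$. As $A_Y$ is a tensor power, $J$ can be chosen independently of $g$. Let $(v_j)$ be an orthonormal basis of $\sigma^J$. Applying $\sigma$ to the last identity and using \eqref{proj}, we see that $P$ acts on $\cH$ by
\[
w\longmapsto\sum_{Y\bmod H}\frac{c(Y)}{\vol(O(Y))}\sum_{i,j}B(w,f_i\otimes v_j)\,e_i\otimes v_j .
\]
Put $a_Y(h)=\tr(hA_Y^{(1)})$. Taking the trace of $P$ gives
\begin{equation}\label{trace}
\dim\theta(\sigma)^{K(N)}=\sum_{Y\bmod H}\frac{c(Y)}{\vol(O(Y))}\int_Ha_Y(h)^g\sum_j\langle\sigma(h)v_j,v_j\rangle\,dh .
\end{equation}
The integrals converge absolutely for every $g>t$. The function $a_Y$ is nonnegative and locally constant, and it tends to $0$ at infinity.

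On the other hand, $\varepsilon_N(\sigma)$ is a finite linear combination of numbers $|D_\Lambda^h|^g$, with coefficients independent of $g$. So the difference between \eqref{trace} and $\varepsilon_N(\sigma)$ has the form $\sum_\nu c_\nu\lambda_\nu^g$, with $\lambda_1>\lambda_2>\dots>0$. This series converges absolutely for $g>t$, and we have shown that it vanishes for $g\ge m$. Letting $g\to\infty$ shows successively that every $c_\nu$ is zero. So it vanishes for all $g>t$, which proves (b). \qed

\section{Ordinary parameters}\label{Ssurj}

We prove Proposition \ref{surj} by raising the degree until the forms become singular. The use of Eisenstein series for this purpose is due to Weissauer \cite{We2} and M\oe glin \cite{Mo1}.

Let $\chi[2u+1]\boxplus\psi'$ be ordinary, where $\chi=\tau_0$ is a quadratic character. The parameter has trivial determinant, so $\chi_\infty=\sgn^t$ by \eqref{shape}. For $n\ge g$, let $\mathcal P_n$ be the set of irreducible $\pi\subset M_n$ that have parameter $\chi[2(n-t)+1]\boxplus\psi'$ and a single cuspidal support. The members of $\mathcal P_g$ span the part of $M_g$ with our parameter. By \eqref{sing}, it suffices to prove the following lemma.

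\begin{lemm}
Every $\pi\in\mathcal P_n$ equals $\Phi(\Pi)$ for some $\Pi\in\mathcal P_{n+1}$.
\end{lemm}
\begin{proof}
We identify $\pi$ with the automorphic representation that it generates. By \S\ref{hol}, it is concentrated on one standard parabolic, with Levi $\GL_1^{n-n'}\times\Sp_{2n'}$, where $t\le n'\le n$. Its cuspidal components have the form
\[
\eta|\cdot|^{-(n-t)}\otimes\dots\otimes\eta|\cdot|^{-(n'-t+1)}\otimes\pi',
\]
with $\pi'$ cuspidal. No constituent of $\psi'$ has degree one. So the Jacquet--Shalika uniqueness theorem shows that $\eta=\chi$, and that $\pi'$ has parameter $\chi[2(n'-t)+1]\boxplus\psi'$.

Let $E(s)$ be the Eisenstein series on $\Sp_{2n+2}$ attached to $\chi|\cdot|^s\otimes\pi$. Put $s_0=n-t+1$. The cuspidal component of $E(s)$ is a sum of terms, one for each way of inserting $s$ or $-s$ in the above list of exponents \cite[II.1.7]{MW}. Each term is a product of rank one intertwining operators. These are $\GL_2$ operators at points $s\pm j$ with $n'-t<j\le n-t$, and possibly the operator $M'(s)$ attached to $\chi|\cdot|^s\otimes\pi'$. Let $M(s)$ be the term that puts $-s$ first. It is the intertwining operator attached to $\chi|\cdot|^s\otimes\pi$.

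All the other terms are holomorphic at $s_0$. Their $\GL_2$ operators are evaluated at points greater than $1$, where they converge. They involve $M'(s)$ only if $n'<n$. In that case a pole of $M'(s)$ at $s_0$ would give a residual representation with parameter
\[
\chi|\cdot|^{s_0}\boxplus\chi|\cdot|^{-s_0}\boxplus\chi[2(n'-t)+1]\boxplus\psi' .
\]
This is not an Arthur parameter, since it contains $\chi|\cdot|^{s_0}$ but not $\chi|\cdot|^{s_0-1}$.

The term $M(s)$ has a pole at $s_0$. Let $T$ be a finite set of places containing $\infty$ and the ramified ones. The places outside $T$ contribute $L^T(s,\pi\times\chi)/L^T(s+1,\pi\times\chi)$, where
\[
L^T(s,\pi\times\chi)=\prod_{|j|\le n-t}\zeta^T(s+j)\prod_{i\ge1}\prod_{j=0}^{d_i-1}L^T\bigl(s+\tfrac{1-d_i}2+j,\tau_i\times\chi\bigr).
\]
At $s_0$ one zeta factor has a pole. No factor vanishes, because all the arguments are at least $1$; this uses $d_i\le d_0$. The denominator is finite. At the finite places of $T$, sections supported on the open cell make the local operators holomorphic and nonzero. At infinity the operator converges and is nonzero, by \eqref{LQ}.

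So the leading Laurent coefficients of $E(s)$ at $s_0$ have the single cuspidal exponent $(-s_0,-(n-t),\dots,-(n'-t+1))$. By Langlands' criterion they are square integrable. They therefore span a semisimple quotient of $\chi|\cdot|^{s_0}\rtimes\pi$. Let $\Pi$ be an irreducible summand. Then $\Pi_\infty=J_{n+1}$ by \eqref{LQ}, so $\Pi\in\mathcal P_{n+1}$. Its constant term along the parabolic with Levi $\GL_1\times\Sp_{2n}$ comes from $M(s)$ alone. It is nonzero and takes values in $\pi$. Hence $\Phi(\Pi)=\pi$.
\end{proof}

\section{Exceptional parameters}\label{Sexc}

We prove Proposition \ref{exc} by bounding separately the size of a representation and the number of parameters. In this section the power of $2$ dividing $N$ is fixed.

\subsection{Fixed vectors}
The support argument in the next lemma is that of Finis, Lapid and M\"uller \cite{FLM}.

\begin{lemm}\label{unif}
There is $A=A(g)$ such that $\dim\pi^{K(p^k)}\le Ak^Ap^{k\dim G/2}$ for all odd $p$, all $k\ge1$, and all irreducible representations $\pi$ of $G(\Q_p)$.
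\end{lemm}
\begin{proof}
Parabolic induction from a Levi subgroup $L$ multiplies the number of fixed vectors by $O(p^{k(\dim G-\dim L)/2})$. So it suffices to prove the analogous bound for a supercuspidal representation of $L=\GL_a$ or $\Sp_{2a}$. We keep the notation $K$, $K(p^k)$ for $L$.

Such a representation is compactly induced from a representation $\kappa$ of an open subgroup $J$ that is compact modulo the centre \cite{BK,St}. We may assume that $J$ fixes a point of the standard closed alcove. Then the unipotent elements of $J$ have entries in $p^{-1}\Z_p$. By supercuspidality, $\kappa^{J\cap U}=0$ for the unipotent radical $U$ of every proper parabolic.

Let $x\in KzK$, where $z$ is diagonal and $|\alpha(z)|\ge1$ for all simple roots $\alpha$. If some $|\alpha(z)|>p^k$, then $xK(p^k)x^{-1}$ contains such a group $J\cap U$. Every $K(p^k)$-fixed function in the induced space then vanishes at $x$. Hence the matrix coefficients of the fixed vectors are supported, modulo the centre, on $O(k^a)$ double cosets $KzK$.

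Each $KzK$ contains $O(p^{k\dim L})$ double cosets of $K(p^k)$. Indeed, with $\Delta=\prod_{\alpha>0}|\alpha(z)|$, it has volume $O(\Delta\vol K)$, and each of those has volume $\Delta\vol K(p^k)$. The matrix coefficients span a space whose dimension is the square of the number of fixed vectors. The bound follows.
\end{proof}

We use the following facts on the local packet of $\psi_p$ \cite{Mo2,Mo3}. It is multiplicity free, and its size is bounded in terms of $g$. The cuspidal support of each member has a parameter that agrees with $\psi_p$ on inertia. It has at most one spherical member, and it has one only if $\psi_p$ is unramified.

At $p=2$, the number of fixed vectors is bounded by Bernstein's uniform admissibility theorem. By Lemma \ref{unif} and the multiplicity formula \cite{Ar}, one parameter therefore contributes
\begin{equation}\label{one}
O_\epsilon(N^{g^2+g/2+\epsilon})
\end{equation}
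to $h_t(N)$.

\subsection{The number of parameters}
Let $\psi=\boxplus\tau_i[d_i]$ contribute to $h_t(N)$. The central character $\omega_i$ of $\tau_i$ is quadratic and unramified outside $N$, so it has $O_\epsilon(N^\epsilon)$ possible values. To each $\tau_i$ with $a_i\ge1$ we attach a generic cuspidal representation $\rho$ of a split group $L$.
\begin{itemize}
\item If $d_i$ is even, $\tau_i$ is symplectic. Take $L=\mathrm{PGL}_{2a_i}$ and $\rho=\tau_i$. Put $b_i=2a_i$.
\item If $d_i$ is odd, $\tau_i$ is orthogonal. Take $L=\Sp_{2a_i}$. Let $\rho$ be a descent \cite{GRS} of $\tau_i\boxplus\omega_i$ if $i\ge1$, or of $\tau_0\otimes\omega_0$ if $i=0$, generic for the standard character. Put $b_i=a_i$.
\end{itemize}
In both cases $\rho$ and $\omega_i$ determine $\tau_i$, and a Borel subgroup of $L$ has dimension at most $b_i(b_i+1)$. The component $\rho_\infty$ is tempered and cohomological, for one of finitely many coefficient systems $\mathcal F$. For $p\nmid N$, the component $\rho_p$ is the generic member of a tempered unramified packet, so it is spherical.

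For odd $p$, the local Langlands correspondence for symplectic groups preserves depth. For supercuspidal representations this follows from the Ramification Theorem of \cite{BHS}: the transfer to the general linear group squares the endo-classes and adds the trivial one, and these operations do not change the depth. The general case follows by passing to the cuspidal support. Depth is also preserved for general linear groups. A $K(p^k)$-fixed vector forces depth at most $k-1$. So $\rho_p$ has depth at most $v_p(N)-1$ for odd $p|N$.

At $p=2$ only finitely many inertial parameters occur, so the depth of $\rho_2$ is bounded. After multiplying $N$ by a fixed power of $2$, the bound $v_p(N)-1$ holds for all $p|N$.

\begin{lemm}\label{count}
The number of such $\rho$ is $O(N^{b_i(b_i+1)})$.
\end{lemm}
\begin{proof}
We use Rodier's averaging of Whittaker functions. Let $U$ be the standard maximal unipotent subgroup of $L$. Let $p|N$ and $k=v_p(N)$. For a point $y$ of the building, write $L_y$ for the Moy--Prasad group of depth $(k-1)+$.

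Some nonzero Whittaker function $w$ of $\rho_p$ is fixed by some $L_y$. After translating $w$, we may assume $w(1)\ne0$. After a further translation by $U(\Q_p)$, we may also assume that $y$ is in the standard apartment. The generic character is then trivial on $U\cap L_y$, which means that $\alpha(y)\le k$ for all simple roots $\alpha$.

Let $x$ be the point with $\alpha(x)=k$ for all simple $\alpha$. Then $L_x=zK(p^k)z^{-1}$, where $z$ is the rational element of the adjoint torus with $\alpha(z)=1/N$ for all simple $\alpha$. The intersection of $L_x$ with the opposite Borel subgroup lies in $L_y$. Average $w$ over $zU(\Z_p)z^{-1}$ against the generic character. The value at $1$ is unchanged, and by the Iwahori factorization the result is fixed by $L_x$.

It follows that the conjugate of $\rho$ by $z$ contains a fixed character $\xi$ of $U(\widehat\Z)K(N)$. This group has index $O(N^{b_i(b_i+1)})$ in $L(\widehat\Z)$. Let $\Gamma=L(\Z)\cap L(\R)^0$. By Borel's theorem on the injectivity of cuspidal cohomology, the number of $\rho$ is at most
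\[
\sum_{\mathcal F}\dim H^*\bigl(\Gamma,\mathcal F\otimes\operatorname{Ind}_{U(\widehat\Z)K(N)}^{L(\widehat\Z)}\xi^{-1}\bigr).
\]
The fixed group $\Gamma$ has a resolution by finitely generated free modules, and only boundedly many degrees occur. So this is at most a constant times the index.
\end{proof}

\subsection{Conclusion}
Fix the integers $a_i,d_i$ of an exceptional parameter, and put $b=\sum b_i$. We have $b_i\le a_id_i$ for every $i$. If $a_0\ge1$, then $a_0d_0-b_0\ge2u$. If $d_i>d_0$, then $a_id_i-b_i\ge a_i(d_i-2)\ge2u$. In either case \eqref{shape} gives $b\le t-2u=g-3u$. Hence
\[
\sum_ib_i(b_i+1)\le b(b+1)\le g(g-3u).
\]
By \eqref{one} and Lemma \ref{count}, these parameters contribute $O_\epsilon(N^{\beta+\epsilon})$, where
\[
\beta=g^2+\frac g2+g(g-3u)=2gt-g\Bigl(u-\frac12\Bigr).
\]
Exceptional parameters exist only for $g\ge4$, so $\beta\le2gt-2$. This proves Proposition \ref{exc} and completes the proof of Theorem \ref{main}. \qed

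\end{document}
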